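\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\large\bf On the Possible Growth Laws}
\centerline{\large\bf of Embedded Clusters}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} The growth laws of the Ostwald Ripening process are determined, up to logarithmic factors, for the three-dimensional monopole model, which retains the spatial correlations between clusters. The mean radius is shown to obey $r(t)^2\le C\,(1+\int_0^t ds/r(s))$ at every time, uniformly in the size of the system. Conversely, at any sufficiently small fixed volume fraction, every nondecreasing function obeying this inequality is the mean radius of a solution, within powers of $\ln t$. The initial state can be as close as desired to a monodisperse lattice. As a result, the lower and upper growth exponents fill exactly the triangle $0\le\alpha_-\le\alpha_+$, $\alpha_-+2\alpha_+\le1$. Every power law slower than $t^{1/3}$ occurs within constant factors, and so does the law proposed by Despa and Topa.

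\section{Introduction.}

A precipitate in a solid matrix evolves in two steps. Its nuclei first grow by draining the supersaturated matrix. Afterwards the precipitated volume stays constant and the large clusters grow at the expense of the small ones. This second step is {\it Ostwald Ripening (OR)}.

The mean-field theory of {\it Lifshitz, Slyozov and Wagner (LSW)} \cite{lsw} gives a mean radius proportional to $t^{1/3}$. Expansions in the volume fraction \cite{tk,mr,marder} add screening and size correlations, effects which have been observed in two dimensions \cite{ks}. In these expansions the prefactor and the size distribution change, but the exponent does not. {\it Despa and Topa} \cite{dt} noted that many reported exponents lie between $0.15$ and $0.25$, and argued that correlations can change the law itself. From an approximate off-centre diffusion model they obtained
\begin{equation}\label{dtlaw}
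\frac{R^3-R_o^3}{\ln(R/R_o)}\propto\sqrt t ,
\end{equation}
so that $R$ is of order $t^{1/6}(\ln t)^{1/3}$ at late times.

The rigorous results valid for general configurations are one-sided. The method of {\it Kohn and Otto} \cite{ko}, carried over to the mean-field and monopole models in \cite{dp,dnp}, excludes growth faster than $t^{1/3}$ in a time-averaged sense. In the mean-field model the late stage depends on the tail of the initial distribution \cite{np}, and {\it Conlon} \cite{conlon} proved pointwise $t^{1/3}$ bounds for suitably regular data. For a one-dimensional model with local interactions, heuristics and simulations in \cite{hnv} indicate that single particles can outrun the scaling law, and {\it Eichenberg} \cite{eich} constructed solutions which follow that law. To our knowledge, the set of laws which correlated clusters can follow has not been determined.

We determine it here for the monopole model, on which the theories \cite{tk,mr} are built. Section 2 derives an inequality which the mean radius satisfies at all times. Sections 3 and 4 show that, up to logarithms, it is the only restriction. This replaces the single approximate law \eqref{dtlaw} by a classification, and supplies a converse to the bounds of Kohn--Otto type.

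The clusters are taken to be spheres with fixed centres, and the converse requires a small volume fraction. The initial states which realize a given law are finely tuned, and nothing is claimed about independent random radii. No experiment or simulation is reported.

Some of the tools are borrowed. The negative Sobolev norm of Section 2 is the kind of length used in \cite{ko}, and integrating the potential in time is the Baiocchi--Duvaut device from free boundary problems. Running the evolution backwards while inserting particles of zero size is the idea of \cite{eich}. The truncation in step (D) below is De Giorgi's. Harnack's inequality and the Sobolev and Poincar\'e inequalities are used in their standard forms \cite{gt}.

\section{Monopole Approach of the $OR$ Process.}

Consider a periodic arrangement, of arbitrary period, of disjoint balls $B_i$ with fixed centres $x_i$, radii $R_i$ and volumes $V_i$. Sums and space integrals run over one period cell. The volume fraction is $\phi$, and $\chi$ is the indicator function of the clusters. In reduced units the continuous periodic chemical potential $\mu$, the charges $q_i$ and the radii obey
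\begin{equation}\label{model}
\Delta\mu=4\pi\sum_i q_i\sigma_i,\qquad \mu(x_i)=\frac1{R_i},\qquad R_i^2\,\frac{dR_i}{dt}=q_i ,
\end{equation}
where $\sigma_i$ is the uniform probability measure on $\partial B_i$. Since $\mu$ is harmonic in $B_i$, the value $\mu(x_i)$ is also its mean over the surface and over the volume of $B_i$. The second equation is thus the Gibbs--Thomson law. A cluster is removed when its radius reaches zero. A solution is understood to have continuous radii and non-overlapping clusters.

From \eqref{model} we have $\Delta\mu=\partial_t\chi$ and $\sum q_i=0$, so $\phi$ is conserved. The equations are invariant when lengths are multiplied by $\lambda$ and times by $\lambda^3$.

If $1/R_i$ in \eqref{model} is replaced by arbitrary numbers $f_i$, we call the resulting function $w$ the {\it field with values} $f_i$. Green's formula gives
\begin{equation}\label{green}
\int|\nabla w|^2=-4\pi\sum_i q_if_i ,
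\end{equation}
so the square linear system which determines $w$ is uniquely solvable.

Outside the clusters, $\mu$ coincides with a function $v$ which is harmonic apart from poles $-q_i/|x-x_i|$. If $u_i$ is the regular part of $v$ at $x_i$, then
\begin{equation}\label{mono}
q_i=R_iu_i-1 .
\end{equation}
This is the familiar form of the model. The $u_i$ are linear in the charges and in one additive constant, with coefficients depending only on the centres. The system remains uniquely solvable when some, but not all, radii vanish, and then $q_i=-1$ wherever $R_i=0$. Hence the charges are smooth functions of the radii, and the initial state determines the solution.

Let $n(t)$ be the number density and $\langle\cdot\rangle$ the volume-weighted average over the clusters. The mean radius and the normalized surface energy are
\[
r=\Big(\frac{3\phi}{4\pi n}\Big)^{1/3}=\langle R^{-3}\rangle^{-1/3},\qquad E=\langle R^{-1}\rangle .
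\]
The function $r(t)$ is nondecreasing, and Jensen's inequality gives $r^2\le E^{-2}\le\langle R^2\rangle$. We make one assumption on the initial state:
\begin{equation}\label{hom}
\text{at $t=0$, no ball of radius $\ge\ell$ is more than half filled by clusters.}
\end{equation}

Fix $t$ and put $W=\int_0^t\mu\,ds$. This is well defined in $H^1$. Indeed, \eqref{green} gives $\frac{d}{dt}\,2\pi\sum R_i^2=-\int|\nabla\mu|^2$, and the mean of $\mu$ over a cluster which survives until time $t$ stays bounded. We have $\Delta W=\chi(t)-\chi(0)$. Multiplying this equation by $W$ gives the first identity below. Multiplying the same equation at time $s$ by $\mu(s)$ and integrating over $s$ gives the second:
\[
\int|\nabla W|^2=\int W\chi(0)-\int W\chi(t),\qquad
\frac12\int|\nabla W|^2=\int W\chi(0)-\int_0^t\!\!\int\mu\chi\,ds .
\]
We subtract them and use $\int\mu\chi=\sum V_i/R_i$:
\begin{equation}\label{ident}
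\frac12\int|\nabla W|^2+\int W\chi(t)=\frac{4\pi}3\int_0^t\sum_iR_i^2\,ds .
\end{equation}

The second term on the left is positive. In a surviving ball $B_i(t)$ we have $\Delta W=1-\chi(0)\ge0$. The mean of $W$ over this ball is therefore at least $W(x_i)=\int_0^tds/R_i(s)>0$.

To bound the first term from below, let $\sum'$ run over the clusters with $R_i=R_i(t)\ge2\ell$, and put
\[
\psi(x)={\sum}'R_i^2\,\min\Big\{1,\;2\Big(1-\frac{|x-x_i|}{R_i}\Big)_+\Big\}.
\]
The superlevel sets of each summand are balls of radius at least $\ell$ contained in $B_i(t)$. By \eqref{hom},
\[
\int\psi\,\Delta W\ge\frac12\int\psi\ge\frac\pi{12}{\sum}'R_i^5,
\qquad\text{while}\qquad
\int|\nabla\psi|^2\le\frac{16\pi}3{\sum}'R_i^5 .
\]
The Cauchy--Schwarz inequality yields $\int|\nabla W|^2\ge\frac{\pi}{768}\sum'R_i^5$. We insert this in \eqref{ident}, divide by the conserved quantity $\sum R_i^3$, and add the contribution of the clusters smaller than $2\ell$:
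\begin{equation}\label{energy}
\langle R^2\rangle(t)\le4\ell^2+2048\int_0^tE(s)\,ds .
\end{equation}
In particular, {\it every solution satisfying \eqref{hom} obeys, at every time,}
\begin{equation}\label{main}
r(t)^2\le4\ell^2+2048\int_0^t\frac{ds}{r(s)} ,
\end{equation}
{\it whatever its period, volume fraction and correlations.}

The averaged bound of Kohn--Otto type follows from \eqref{energy}. The right side $J$ of \eqref{energy} satisfies $J'\ge2048J^{-1/2}$, whence $t^{-1}\int_0^tE\,ds\ge t^{-1/3}/10$ for $t\ge\ell^3$.

\section{Preparation of the Initial States.}

We now run the evolution backwards. In the reversed time $s$,
\begin{equation}\label{back}
\frac{dV_i}{ds}=-4\pi q_i ,
\end{equation}
and clusters of zero radius may be inserted at chosen places and times. Read forwards, any such history is a solution of \eqref{model}. We can therefore choose the number density freely. What must be proved is that the clusters never collide, and that they return to an almost uniform lattice in the time available.

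A configuration is called {\it separated} if the closed balls of radii $10R_i$ about the $x_i$, periodic images included, are disjoint. We call these the tenfold balls. In this section $c$, $C$, $C_1$ and $\phi_1$ denote positive absolute constants.

\medskip
\noindent{\it (A) Positivity.}
Let $\Omega$ be $\mathbb R^3$ or a ball, containing a nonempty, locally finite family of disjoint tenfold balls with $R_i>0$. Let $\Omega'$ be $\Omega$ with the open balls of radii $2R_i$ removed. Let $w$ be harmonic in $\Omega$ apart from poles $-q_i/|x-x_i|$, with mean $f_i\ge0$ on $\partial B_i$. Suppose either that $w$ and the family are periodic, or that $\liminf w\ge0$ as $x$ tends within $\Omega'$ to $\partial\Omega$ or to infinity. Then
\begin{equation}\label{pos}
w\ge0\ \text{ in }\Omega',\qquad w\ge\tfrac49f_i\ \text{ on }|x-x_i|=2R_i,\qquad q_i\ge0\ \text{ if }f_i=0 .
\end{equation}

To prove this, let $\delta\ge0$ be the least constant with $w+\delta\ge0$ in $\Omega'$. Fix $i$ and scale so that $x_i=0$ and $R_i=1$. In $|x|\le10$ write
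\[
w+\delta=H(x)-q_i\Big(\frac1{|x|}-\frac1{10}\Big).
\]
The function $H$ is harmonic and nonnegative on $|x|=10$, hence nonnegative inside. Averaging over $|x|=1$ gives $f_i+\delta=H(0)-\frac9{10}q_i$. On $|x|=2$, Harnack's inequality gives $H\ge\frac59H(0)$, and so
\[
w+\delta\ge\tfrac59H(0)+\tfrac49\big(f_i+\delta-H(0)\big)\ge\tfrac49(f_i+\delta).
\]
If $\delta>0$, then $w+\delta$ attains the value zero in $\Omega'$, and not on any of these spheres. This contradicts the strong minimum principle, as $\Omega'$ is connected. Thus $\delta=0$. Finally, $f_i=0$ gives $q_i=\frac{10}9H(0)\ge0$.

We draw three consequences for separated periodic configurations. First, the charges of the field $w$ with values $f_i$ can be written as
\begin{equation}\label{cond}
4\pi q_i=\sum_jc_{ij}(f_j-f_i),\quad c_{ij}=c_{ji}\ge0,\quad \int|\nabla w|^2=\sum_{i<j}c_{ij}(f_i-f_j)^2 .
\end{equation}
Here constant values give no charges, the symmetry and the last formula come from Green's formula, and the sign comes from \eqref{pos}.

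Second, $v\ge0$ outside the balls of radii $2R_i$, and $u_i\ge0$. For the latter, apply \eqref{pos} in $\mathbb R^3$ to $v-1/|x-x_i|$. Its mean is zero on $\partial B_i$ and is $1/R_j-1/|x_j-x_i|\ge0$ on every other sphere. Hence $q_i+1\ge0$, and \eqref{mono} gives $u_i\ge0$.

Third, if $\tilde R$ is a separated configuration with the same centres, then
\begin{equation}\label{kamke}
R_j\le\tilde R_j\ \text{ for all }j\quad\text{and}\quad R_i=\tilde R_i\qquad\text{imply}\qquad q_i\ge\tilde q_i .
\end{equation}
Indeed, by \eqref{mono} the mean of $v-\tilde v$ on $|x-x_j|=R_j$ equals $\tilde u_j(\tilde R_j/R_j-1)$. This is nonnegative and vanishes for $j=i$, so \eqref{pos} applies. The second and third consequences extend to vanishing radii by continuity.

\medskip
\noindent{\it (B) Comparison.}
The right side of \eqref{back} is continuous in the volumes and equals $4\pi$ when $V_i=0$. By Peano's theorem a solution exists as long as it stays separated, and inserted volumes become and remain positive.

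Let $V$ and $\tilde V$ be two solutions with the same insertions, with $V\le\tilde V$ at the start, and with $\tilde V$ separated throughout. {\it Then $V\le\tilde V$ throughout}, so that $V$ also stays separated.

To see this, note that shortly after any time at which $V\le\tilde V$, the configuration $\hat V=\max(V,\tilde V)$ is still separated. With $I=\{i:V_i>\tilde V_i\}$, \eqref{kamke} and the vanishing of the total charge give
\[
\sum_{i\in I}q_i\ge\sum_{i\in I}\hat q_i=-\sum_{i\notin I}\hat q_i\ge-\sum_{i\notin I}\tilde q_i=\sum_{i\in I}\tilde q_i .
\]
Hence $\sum(V_i-\tilde V_i)_+$ does not increase, and it remains zero.

Configurations with equal radii are stationary. Thus a separated lattice left without insertions keeps its volumes within their initial range, provided the lattice with all volumes equal to the largest one is separated. This will always be the case below.

\medskip
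\noindent{\it (C) Screening in a block.}
A {\it block} of spacing $d$ and side $b=md$, $m\ge2$, is the set of sites $z+d\{0,\dots,m-1\}^3$. Insert such a block at $s=0$. Suppose that the solution stays separated, that the ball $\Omega=B(z,6b)$ contains the tenfold balls of the block, and that its closure meets no other tenfold ball. Then, whatever the other clusters do, the radii in the block obey
\begin{equation}\label{block}
R_y(s)\le40\,\big(d^3s/b^2\big)^{1/4}.
\end{equation}
In particular,
\begin{equation}\label{life}
R_y(s)\le d/100\quad\text{for }s\le\gamma b^2d,\qquad\gamma=4000^{-4}.
\end{equation}

For the proof, put $\kappa=m^3/b=b^2/d^3$ and
\[
\kappa_y=\sum_{y'\ne y}\frac1{|y-y'|}-\frac\kappa4 ,
\]
where $y,y'$ are sites of the block. All mutual distances are at most $\sqrt3\,b$. At most $26l^2$ sites lie at distance $ld$ from $y$ in the maximum norm. Therefore $\kappa/4\le\kappa_y\le13\kappa$. For $\varepsilon>0$ define
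\[
X=\big[4(13\kappa)^3(s+\varepsilon)\big]^{1/4},\qquad p=\frac1{1+X},\qquad \bar R_y=\frac X{\kappa_y},
\]
\[
\bar v(x)=p\Big(\sum_y\frac1{|x-y|}-\frac\kappa4\Big).
\]
On $\partial\Omega$ we have $|x-y|>4b$ for all $y$, so $\bar v\le0\le v$ there. The mean of $v-\bar v$ on $\partial B_y$ is $p\kappa_y(\bar R_y/R_y-1)$.

Suppose there is a first time at which some $R_y$ reaches $\bar R_y$. At that time \eqref{pos}, applied to $v-\bar v$ in $\Omega$, gives $q_y+p\ge0$. Consequently
\[
R_y^2\frac{dR_y}{ds}\le p<\frac1X=\frac{X^2}{(13\kappa)^3}\frac{dX}{ds}\le\bar R_y^2\frac{d\bar R_y}{ds},
\]
which is impossible at a first contact. So $R_y<\bar R_y\le4X/\kappa$, and $\varepsilon\to0$ gives \eqref{block}.

\medskip
\noindent{\it (D) Evaporation.}
Let the period be $N\ge128$, a power of two. Let one block, the {\it reservoir}, have spacing $1$ and side $N/64$, and put $S=\gamma(N/64)^2$. Suppose that during $0\le s\le S$:
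\begin{itemize}
\item nothing is inserted after $s=0$;
\item the reservoir radii are at most $1/100$;
\item the configuration obtained by raising them to $1/100$ is separated.
\end{itemize}
{\it If $\phi\le\phi_1$, a small absolute constant, then at time $S$ every radius in the system is at most $1/50$.}

Put $U(s)=100-50s/S$. For a ball of volume $V$ and radius $R$, let $g(V,s)=(U(s)-1/R)_+$. Define
\[
g_i=g(V_i,s),\qquad\Phi(s)=\sum_i\int_0^{V_i}g(V,s)\,dV,
\]
\[
Y=\sum_iV_ig_i,\qquad Z=\Big(\sum_iV_ig_i^6\Big)^{1/3}.
\]
Let $V_U$ be the volume of a ball of radius $1/U$. When $g_i>0$ we have $V_U/V_i=(1-g_i/U)^3$, so that
\[
V_ig_i/U\le(V_i-V_U)_+\le3V_ig_i/U .
\]
Together with H\"older's inequality, this gives
\begin{equation}\label{phi1}
\Phi\le\sum_iV_ig_i^2\le Y^{4/5}Z^{3/5},\qquad
-\frac{d\Phi}{ds}\ge4\pi\sum_ig_iq_i+\frac Y{2S}.
\end{equation}

Denote by a tilde the configuration with raised reservoir radii. We have $g_i=0$ on the reservoir, and $q_i\ge\tilde q_i$ elsewhere by \eqref{kamke}. Also, $g_i=(U-1/\tilde R_i)_+$ for all $i$, and this is a nonincreasing $1$-Lipschitz function of $1/\tilde R_i$. By \eqref{cond},
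\[
4\pi\sum_ig_iq_i\ge\sum_{i<j}\tilde c_{ij}(g_i-g_j)\Big(\frac1{\tilde R_j}-\frac1{\tilde R_i}\Big)\ge\sum_{i<j}\tilde c_{ij}(g_i-g_j)^2=\int|\nabla w|^2,
\]
where $w$ is the field with values $g_i$ in the raised configuration.

The field $w$ has mean zero on the reservoir balls, which fill a fixed fraction of the cell. Its mean $\bar w$ over the cell thus satisfies $\|\bar w\|_6\le C\|w-\bar w\|_6$. The Sobolev--Poincar\'e inequality $\|w-\bar w\|_6\le C\|\nabla w\|_2$ has a constant independent of $N$, by scaling. Since $w$ has mean $g_i$ on $B_i$ outside the reservoir, we get $Z\le\|w\|_6^2\le C\|\nabla w\|_2^2$. Now \eqref{phi1} gives
\[
-\frac{d\Phi}{ds}\ge c\Big(Z+\frac YS\Big)\ge c\,S^{-4/7}Y^{4/7}Z^{3/7}\ge c\,S^{-4/7}\Phi^{5/7}.
\]
Hence $\Phi(S)=0$ provided $\Phi(0)\le cS^{3/2}$. We have $\Phi(0)\le100\phi N^3$, while $S^{3/2}$ is a fixed multiple of $N^3$. The condition therefore holds for small $\phi$. Since $U(S)=50$, the claim follows. We also require $\phi_1\le10^{-6}$.

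\medskip
\noindent{\it (E) Equalization.}
Let every site of $\mathbb Z^3$ be occupied at $s=0$, with period $N\ge128$ and radii in $[0,1/50]$. By (B) the radii never exceed $1/50$, so the solution stays separated. We show that
\begin{equation}\label{equal}
|V_i(s)-\phi|\le N^{3/2}e^{-cs/N^2}.
\end{equation}

Let $i,j$ be nearest neighbours, and let $w$ be the field with value $1$ at $j$ and $0$ elsewhere. By \eqref{pos} and the minimum principle in the annulus $2R_j<|x-x_j|<3/4$,
\[
w\ge\tfrac89R_j\Big(\frac1{|x-x_j|}-\frac43\Big)
\]
there. So $w\ge R_j/2$ at the midpoint of $x_i$ and $x_j$. By Harnack's inequality in $1/4<|x-x_i|<3/4$, the mean of $w$ on $|x-x_i|=1/2$ is at least $cR_j$. This mean equals $(1/R_i-2)\,c_{ij}/4\pi$. Thus $c_{ij}\ge cR_iR_j$.

The mean volume is $\phi$, and $|V_i-V_j|\le|R_i-R_j|$. Keeping only nearest neighbours and using the discrete Poincar\'e inequality, we find
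\begin{align*}
-\frac12\frac d{ds}\sum_i(V_i-\phi)^2&=\sum_{i<j}c_{ij}(V_i-V_j)\frac{R_i-R_j}{R_iR_j}\\
&\ge c\sum_{|x_i-x_j|=1}(V_i-V_j)^2\ge\frac c{N^2}\sum_i(V_i-\phi)^2 .
\end{align*}
The last sum is initially at most $N^3$, which proves \eqref{equal}.

\medskip
\noindent{\it (F) One stage.}
Let $N\ge128$ and $L\ge1$ be powers of two, and put $b=N/(64L)$. Start with one cluster at each site of $N\mathbb Z^3$, with volumes in $[\phi_-N^3,\phi_+N^3]$, where $0<\phi_-\le\phi_+\le\phi_1$. The period may be any multiple of $N$. Choose a time $s_0$ not before the start, and make the following insertions in every cell of side $N$.
\begin{enumerate}
\item Insert at most $L^3$ {\it auxiliary blocks} of side $b$. The spacing $d$ of each is a power of two with $2L^2\le d\le b/2$, and its insertion time lies in $[s_0-\gamma b^2d/2,\,s_0]$.
\item Insert a reservoir at time $s_0$.
\item Insert all remaining sites of $\mathbb Z^3$ at time $s_0+S$.
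\end{enumerate}
{\it With the placement described next, the solution stays separated, and for $0<\varepsilon<1$,}
\begin{equation}\label{stage}
\phi_--\varepsilon\le V_i(s)\le\phi_++\varepsilon\qquad\text{for }s\ge s_0+C_1N^2\ln(N/\varepsilon).
\end{equation}

Divide the cell into eight cubes of side $N/2$, the first being centred at the original cluster. Put the corner $z$ of the reservoir at the centre of the second cube. Divide the third into $L^3$ equal cubes, and put the corners of the auxiliary blocks at the centres of different ones. All sites belong to $\mathbb Z^3$, and each block has its own cube, whose side is $32$ times that of the block.

Suppose first that all the original volumes equal $\phi'N^3$ with $\phi'\le\phi_1$, so that the period can be taken to be $N$. By conservation of volume the original cluster has radius at most $N/100$. Its tenfold ball therefore stays in the first cube. As long as the radii in each block are at most $1/50$ of its spacing, the hypotheses of (C) hold for all blocks.

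We have $S=\gamma L^2b^2\le\gamma b^2d/2$ for each auxiliary block. So up to time $s_0+S$ every block, including the reservoir, is within the lifetime allowed in \eqref{life}. Its radii are then at most $1/100$ of its spacing. By continuity this persists until $s_0+S$.

Now (D) shows that all radii are at most $1/50$ at time $s_0+S$. After the last insertion (E) applies, and gives $|V_i-\phi'|\le\varepsilon$ at the times stated in \eqref{stage}. In the general case, (B) places the solution between the two solutions just obtained with $\phi'=\phi_-$ and $\phi'=\phi_+$.

\section{Results.}

The stages of Section 3 can be chained so as to follow a prescribed law. This gives the converse of \eqref{main}.

\medskip
\noindent{\bf Theorem.} {\it Let $0<\phi\le\phi_1/2$ and $0<\eta<1$. Let $\rho\ge1$ be nondecreasing and right-continuous on $[0,\infty)$. In each of the two cases below, and for every $T$, there is a separated periodic solution of \eqref{model} on $[0,T]$ with volume fraction $\phi$ and the stated property. It starts from a cubic lattice of spacing $D\in[1,64]$, with all volumes between $(1-\eta)\phi D^3$ and $(1+\eta)\phi D^3$.

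\smallskip
\noindent(a) If
\begin{equation}\label{adm}
\rho(t)^2\le A\Big(1+\int_0^t\frac{ds}{\rho(s)}\Big)\qquad\text{for all }t\ge0,
\end{equation}
then for $0\le t\le T$
\begin{equation}\label{resa}
\frac{c\,\rho(t)}{\ln(2+t)}\le r(t)\le C\rho(t)\ln^2(2+t).
\end{equation}

\noindent(b) If $\rho(2t)\le A\rho(t)$ and $\rho(t)^3\ln\ln(16+t)\le A(1+t)$ for all $t\ge0$, then for $0\le t\le T$
\begin{equation}\label{resb}
c\,\rho(t)\le r(t)\le\max_iR_i(t)\le C\rho(t).
\end{equation}
The constants $c,C>0$ depend only on $A$, $\phi$ and $\eta$, and not on $T$.}

\medskip
These initial states satisfy \eqref{hom} with $\ell=64$, since any ball of radius at least $D$ is filled to a fraction at most $16\phi$. In the proof, all times are forward times $t$, and the construction proceeds from $T$ down to $0$.

\medskip
\noindent{\it Proof of (a).}
Put $\varepsilon_k=\eta\phi/(2k^2)$. Choose $C_2\ge1$ such that $C_1\ln(2^k/\varepsilon_k)\le C_2k$ for all $k\ge1$. For a large constant $K$ define
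\[
t_0=0,\qquad t_j=\inf\{t:\rho(t)\ge K(j+1)2^j\}\quad(j\ge1),\qquad\tau_j=t_{j+1}-t_j .
\]
Then
\begin{equation}\label{level}
2^j\le\rho(t)<K(j+2)2^{j+1}\qquad\text{on }[t_j,t_{j+1}).
\end{equation}
If $j\ge1$ and $t_j<\infty$, condition \eqref{adm} gives
\[
K^2(j+1)^24^j\le A\Big(1+\sum_{i<j}\tau_i2^{-i}\Big).
\]
For $K^2\ge2A$, one of the $j$ terms of the sum is therefore at least $K^2(j+1)4^j/(2A)$. We apply this with $j=k-6$ and fix $K$ large enough. It follows that for every $k\ge7$ with $t_k<\infty$ there is an index $a\le k-7$ with
\begin{equation}\label{long}
\tau_a\ge C_2\,k\,2^a4^k .
\end{equation}

Begin at time $T\in[t_k,t_{k+1})$ with equal clusters of volume $\phi8^k$ on the lattice $2^k\mathbb Z^3$. Suppose in general that we have reached a lattice of spacing $2^k$ at a time not earlier than $t_k$. If $k\le6$, we continue to $t=0$ without insertions. If $k\ge7$, let $a$ be the largest index $\le k-7$ satisfying \eqref{long}. We apply (F) with unit length $2^a$, $N=2^{k-a}$ and $\varepsilon=\varepsilon_k$, inserting the reservoir at time $t_{a+1}$. The stage needs a time at most
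\[
C_18^aN^2\ln(N/\varepsilon_k)\le C_2k2^a4^k\le\tau_a .
\]
So by time $t_a$ we have reached a lattice of spacing $2^a$, and we repeat with $a$ in place of $k$. Since $\sum\varepsilon_k<\eta\phi$, the volumes on every lattice reached are within the factors $1\pm\eta$ of their mean. In particular the hypotheses of (F) continue to hold.

The auxiliary blocks supply the required number density during the intermediate intervals $a<j\le k-7$. Let $L$ be the least power of two with $L^3\ge k$. In the present units the side of these blocks is $b=2^k/(64L)$. Let $M$ be the least power of two with
\[
M\ge4\cdot64^2\,C_2\,kL^2/\gamma .
\]
Then $M\ge2L^2$ and $LM\le Ck^2$. For each intermediate $j$ with $d_j=M2^j\le b/2$, insert a block of spacing $d_j$ at time $t_{j+1}$. There are at most $k\le L^3$ such blocks. As \eqref{long} fails for all intermediate indices,
\[
t_{j+1}-t_{a+1}=\sum_{a<i\le j}\tau_i\le2C_2k4^k2^j\le\gamma b^2d_j/2 .
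\]
These insertions are thus allowed in (F).

It remains to count clusters. The block $j$ contributes $(64LM2^j)^{-3}$ to the number density. If it was omitted because $d_j>b/2$, the original clusters alone give $8^{-k}>(128LM2^j)^{-3}$. On an intermediate interval $[t_j,t_{j+1})$ only the original clusters and the blocks $i\ge j$ are present. Hence
\[
c\,k^{-6}8^{-j}\le n(t)\le8^{-j}.
\]
On such an interval $t\ge\tau_a\ge4^k$, so $k\le\ln t$.

On $[t_a,t_{a+1})$ the reservoir is present, and $64^{-3}8^{-a}\le n\le8^{-a}$. On every remaining interval $[t_j,t_{j+1})$ we have $n=8^{-k}$ with $k-6\le j\le k$. In all cases, therefore,
\[
c\,2^j\le r(t)\le C\,2^j\ln^2(2+t)\qquad\text{on }[t_j,t_{j+1}).
\]
Finally, $2^j\le\rho(t)\le\sqrt{A(1+t)}$ gives $j+2\le C\ln(2+t)$. With \eqref{level} this proves \eqref{resa}.

\medskip
\noindent{\it Proof of (b).}
Fix a power of two $N\ge\max(128,A)$. Put $t_0=0$ and $t_j=\inf\{t:\rho(t)\ge KN^j\}$ for $j\ge1$. The doubling condition gives $t_{j+1}\ge2t_j$. If $K^3\ge2A$ and $t_{j+1}$ is finite, the second condition gives first $t_{j+1}\ge N^{3j+3}$, and then
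\[
t_{j+1}-t_j\ge\frac{1+t_{j+1}}4\ge\frac{K^3}{4A}\,N^{3j+3}\ln(j+2).
\]
For large $K$ this exceeds $C_1N^{3j+2}\ln(N/\varepsilon_{j+1})$ for every $j$.

Start at $T\in[t_k,t_{k+1})$ with equal clusters on $N^k\mathbb Z^3$. On each earlier interval $[t_j,t_{j+1})$ perform one stage (F) without auxiliary blocks, with unit length $N^j$, accuracy $\varepsilon_{j+1}$, and the reservoir inserted at $t_{j+1}$. The errors add up to less than $\eta\phi$, as before. On $[t_j,t_{j+1})$ we have
\[
64^{-3}N^{-3j}\le n\le N^{-3j},\qquad\max_iR_i\le N^{j+1},\qquad N^j\le\rho<KN^{j+1}.
\]
This proves \eqref{resb}.

\medskip
We turn to the growth exponents. By a {\it growth law} we mean a positive pointwise limit $r(t)$, $t\ge0$, of the mean radii of periodic solutions with common $\phi$ and $\ell$, defined on time intervals which exhaust $[0,\infty)$. This is the usual thermodynamic limit. Every growth law satisfies \eqref{main}, by dominated convergence. Conversely, let $T\to\infty$ in the Theorem. Helly's selection theorem for monotone functions yields a growth law which satisfies \eqref{resa}, or the bounds on $r$ in \eqref{resb}, for all $t$. Put
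\[
\alpha_-=\liminf_{t\to\infty}\frac{\ln r(t)}{\ln t},\qquad\alpha_+=\limsup_{t\to\infty}\frac{\ln r(t)}{\ln t}.
\]
{\it For $\phi\le\phi_1/2$, a pair $(\alpha_-,\alpha_+)$ belongs to some growth law if and only if}
\begin{equation}\label{tri}
0\le\alpha_-\le\alpha_+,\qquad\alpha_-+2\alpha_+\le1 .
\end{equation}

For necessity, $r(t)\ge r(0)$ gives $\alpha_-\ge0$ and, by \eqref{main}, $\alpha_+\le1/2$. Inserting $r(s)\ge c\,s^{\alpha_--\varepsilon}$, $s\ge1$, in \eqref{main} then gives $2\alpha_+\le1-\alpha_-+\varepsilon$ for every $\varepsilon>0$.

For sufficiency it is enough, by (a), to find a function $\rho$ with the given exponents which satisfies \eqref{adm}. If $\alpha_-=\alpha_+=\alpha\le1/3$, take $\rho=(1+t)^\alpha$. If $\alpha_-<\alpha_+$, put $\theta=\alpha_+/(1-\alpha_-)\le1/2$. Let $\rho=\rho_j$ on $[t_j,t_{j+1})$, where $t_0=0$, $\rho_0$ is large, and
\[
t_{j+1}=\begin{cases}\rho_j^{1/\alpha_-},&\alpha_->0,\\ e^{\rho_j},&\alpha_-=0,\end{cases}
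\qquad\quad\rho_{j+1}=\Big(\frac{t_{j+1}}{\rho_j}\Big)^\theta .
\]
Both sequences increase to infinity. Moreover $\ln\rho_j/\ln t_{j+1}\to\alpha_-$ and $\ln\rho_{j+1}/\ln t_{j+1}\to\alpha_+$. Condition \eqref{adm} holds because
\[
\rho_{j+1}^2\le t_{j+1}/\rho_j\le\int_0^{t_{j+1}}ds/\rho(s).
\]
This completes the proof of \eqref{tri}.

These results can now be compared with the two theories. When a single exponent exists, it can be any number in $[0,1/3]$ and no other, so the $LSW$ value is the largest. Growth can run ahead of $t^{1/3}$ at a sequence of times, but only after periods of slower growth, and \eqref{tri} gives the exact trade-off.

The law \eqref{dtlaw} satisfies the hypotheses of (b), and so does every power law with $0\le\alpha<1/3$, including the range $0.15$--$0.25$. Each is followed within constant factors at all times, by the mean radius and by the largest radius alike. Thus \eqref{dtlaw} is a possible law for correlated clusters in the monopole model, but it is one among a continuum.

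Over a finite time window even the bound $1/3$ disappears. For any $\beta>0$, let $\rho=1$ until a large time $t_*$. Then let $\rho=(t/t_*)^\beta$ until it reaches $\sqrt{t_*}$, and keep it constant afterwards. This function satisfies \eqref{adm} with $A=1$. Up to the logarithms in \eqref{resa}, an apparent exponent $\beta$ of any size can therefore persist over arbitrarily many decades.

\section{Conclusion.}

The growth laws of the monopole model at small volume fraction are, up to powers of $\ln t$, exactly the nondecreasing functions which satisfy \eqref{adm}. The necessity of this condition holds without logarithms and at any volume fraction, as long as the clusters do not overlap. All these laws arise from lattices with an arbitrarily narrow size distribution, and the law is encoded in the spatial arrangement of the small size differences. This confirms the contention of \cite{dt} that correlations can change the exponent. It also shows that no particular exponent follows from the presence of correlations without further statistical assumptions.

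Some questions remain open. We do not know whether the logarithms in \eqref{resa} can be removed, and the threshold $\phi_1$ given by the proof is very small. Part (a) prescribes the radius defined through the number density, whereas the largest radius is controlled only in part (b). Finally, elastic stress and the motion and deformation of clusters lie outside the model. They would have to be examined before these results are applied to a particular material, such as $Ag$ in $KCl$.

\end{document}
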